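# The Transition to the Wigner Regime in Large Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically how a parabolic quantum dot of $N$ Coulomb electrons in the lowest Fock–Darwin level loses its circular shape as the magnetic field grows. In Hartree–Fock theory only finitely many polarized circular states other than the maximum density droplet are ever locally stable. A large polarized dot therefore breaks rotational symmetry at one critical field and never recovers it. The critical level spacing is $(\ln N+O(1))/(2\pi\sqrt{2N})$ in Coulomb units, and the droplet ceases to be the exact many-body ground state at a spacing of the same form. Deformation is also proved for arbitrary Zeeman energy. Finally, we derive the law by which the exact angular momentum grows beyond the transition.

## I. Introduction

A quantum dot in a strong magnetic field is one of the simplest systems in which an electron liquid can be turned into a solid. The field compresses the orbitals, and the Coulomb repulsion eventually drives the electrons apart.

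The most compact polarized state is the maximum density droplet. MacDonald, Yang and Johnson [1] found conditions under which it is unstable, with thresholds of order $N^{-1/2}$ for the level spacing. Chamon and Wen [2] showed that in Hartree–Fock theory a circular ring can detach from its edge. Ferconi and Vignale [3] treated the same transition with a density functional, and their estimate contains the logarithmic factor that we prove below. These works compare the droplet with selected competitors, so they do not show where it is the true ground state.

Broken rotational symmetry was studied by Müller and Koonin [4]. Their Hartree–Fock calculations for $N\le20$ pass from the droplet, through circular states with inner holes, to a Wigner molecule. They left open what happens for $N>40$. Reimann *et al.* [5] and Goldmann and Renn [6] later found numerically, for a few tens of electrons, that the edge crystallizes first. Further numerical work is reviewed in [7]. Lieb, Solovej and Yngvason [8] rigorously obtained the leading energy and density of large dots, at a precision that does not resolve this transition. Symmetry breaking has been proved for the Hartree–Fock electron gas [9], but to our knowledge not for the dot.

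In this article we treat all sufficiently large $N$, without numerical input. We first locate the boundary of the droplet in the exact theory, using an operator inequality that excludes every competing state. We then prove that the Hartree–Fock ground state is deformed at every field beyond its own boundary, so that the intermediate circular phases of [2,4] do not survive in large dots. Finally, we make precise the sense in which the transition is gradual.

## II. Theory

We use the model of [4]: electrons of mass $m^*$ in the potential $\frac12m^*\omega_0^2r^2$, restricted to the lowest Fock–Darwin level. Put $\omega=(\omega_0^2+\omega_c^2/4)^{1/2}$. Lengths are measured in $\ell=(\hbar/2m^*\omega)^{1/2}$ and energies in $e^2/\epsilon\ell$. The orbitals are $\phi_m=(2\pi2^mm!)^{-1/2}z^me^{-|z|^2/4}$, $m\ge0$. Apart from a constant and the Zeeman term,

$$H=\gamma L+V,\qquad L=\sum_m m\,n_m,\qquad \gamma=\frac{\hbar(\omega-\omega_c/2)}{e^2/\epsilon\ell},\tag{1}$$

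where $V$ is the projected Coulomb interaction. The level spacing $\gamma$ decreases monotonically with the field $B$, asymptotically as $B^{-3/2}$. The electrons are polarized unless spin is mentioned. The constants $C,c>0$ are independent of $N$, $\gamma$ and the state, and may change from line to line.

The droplet $\Phi_0$ fills the orbitals $m<N$. It is the only state with the minimal angular momentum $L_0=N(N-1)/2$, so it is an eigenstate, with energy $E_0$. If it is a ground state at some $\gamma$, it is the unique one at every larger $\gamma$. Let $\gamma_c$ be the infimum of the spacings at which it is a ground state. Define $\gamma_{HF}\le\gamma_c$ in the same way, minimizing over Slater determinants only.

We need the direct and exchange elements

$$D_{mn}=\langle mn|V|mn\rangle,\qquad X_{mn}=\langle mn|V|nm\rangle,\qquad U=D-X,$$

whose entries are all nonnegative. Write $1_\Lambda$ for the indicator of a set of orbitals, $\chi_k=1_{[0,k)}$, and $R_k=\sqrt{2k}$. The density of $\chi_k$ is at most $1/2\pi$. Its potential is therefore at most that at the center of a uniform disk:

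$$(D\chi_k)_m\le R_k.\tag{2}$$

Let $b^\dagger\phi_m=\sqrt{m+1}\,\phi_{m+1}$, and let $T_x=\exp[(xb^\dagger-\bar xb)/\sqrt2]$ be the magnetic translations. Fourier transforming the Coulomb potential and projecting the plane waves gives

$$V=\frac12\int\frac{d^2x}{2\pi}\,u(x)\,(\rho_x^\dagger\rho_x-N),\qquad \rho_x=\sum_iT_x^{(i)},\qquad u(x)=\frac{e^{-|x|^2/2}}{|x|}.\tag{3}$$

In particular, $D$ is positive semidefinite. With $p_x(m,n)=|\langle m|T_x|n\rangle|^2$ we have

$$X_{mn}=\int\frac{d^2x}{2\pi}\,u\,p_x(m,n),\qquad D_{mn}=\int\frac{d^2x}{2\pi}\,v\,p_x(m,n).\tag{4}$$

Here $v=\sqrt{\pi/2}\,e^{-|x|^2/4}I_0(|x|^2/4)$ is the Fourier transform of $u$. The second formula uses Moyal's identity, by which the Fourier transform of $p_x(m,n)$ is $\langle m|T_y|m\rangle\langle n|T_{-y}|n\rangle$. Since $\sum_np_x(m,n)=1$,

$$\sum_nX_{mn}=\kappa:=\sqrt{\pi/2}.\tag{5}$$

For a sequence $g$, define its flux by $J_j=j(g_{j-1}-g_j)$, with $J_0=0$.

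**Lemma 1.** *Let $\Lambda$ be a finite set of orbitals.*

*(a) The flux of $D1_\Lambda$ satisfies $|J_{j+1}-J_j|\le C$. Consequently the second difference of $D1_\Lambda$ at $j$ is at most $C/j$ in modulus.*

*(b) There is a universal $\lambda>0$ such that, if $\Lambda\subset[0,a)$ and $a\ge1$, both $X1_\Lambda$ and $(D+\lambda X)1_\Lambda$ are nonincreasing and convex on $m\ge a-1$.*

*Proof.* For any operator $A$ one has $\frac12\nabla_x^2(T_x^\dagger AT_x)=-T_x^\dagger[b,[b^\dagger,A]]T_x$. Taking $A=|m\rangle\langle m|$ gives

$$\tfrac12\nabla^2p_x(m,n)=(m+1)p_x(m+1,n)+m\,p_x(m-1,n)-(2m+1)p_x(m,n).$$

Put $P(x)=\sum_{n\in\Lambda}p_x(j,n)\in[0,1]$. Integrating by parts, the flux of $D1_\Lambda$ obeys

$$J_j-J_{j+1}=\frac1{4\pi}\int P\,\nabla^2v\,d^2x.$$

The function $\nabla^2v$ is smooth and asymptotic to $|x|^{-3}$, hence integrable. This proves (a).

If $j\notin\Lambda$, then $P(x)=O(|x|^2)$ at the origin. The same integration by parts is then valid for $u$, and

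$$\nabla^2u=e^{-|x|^2/2}(|x|+|x|^{-3})>0.$$

Since $\nabla^2v<0$ only on a bounded set, some $\lambda$ makes $\nabla^2(v+\lambda u)\ge0$. For both sequences in (b), the flux is thus nonincreasing for $j\ge a$. It cannot become negative, because the sequence would then grow at least logarithmically, whereas it is bounded. Hence $J_j/j$ is nonnegative and nonincreasing. ∎

Translation invariance supplies a second tool. Let $\Pi$ exchange two particles, and let $O$ be $V$ or $V\Pi$. Take the matrix element of $[O,b_1^\dagger+b_2^\dagger]=0$ between $\langle j,n|$ and $|j-1,n\rangle$. Its sum over $n<k$ telescopes to

$$\sum_{n<k}\big(\langle j-1,n|O|j-1,n\rangle-\langle j,n|O|j,n\rangle\big)=\sqrt{k/j}\;\langle j,k-1|O|j-1,k\rangle.\tag{6}$$

This generalizes Eq. (3.10) of [1]. The last matrix element is real and symmetric in $j,k$. The electrostatic force exerted by a droplet,

$$f_k(j)=(D\chi_k)_{j-1}-(D\chi_k)_j,$$

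therefore satisfies $jf_k(j)=kf_j(k)$. Including exchange,

$$(U\chi_k)_{j-1}-(U\chi_k)_j=\sqrt{k/j}\;G_{jk},\qquad G_{jk}=\langle j,k-1|V(1-\Pi)|j-1,k\rangle.\tag{7}$$

Note that $G_{kk}=-U_{k-1,k}$, and that $|G_{jk}|\le2\kappa$ by (3).

**Lemma 2.** *Let $R=R_k$, let $x=(j-k)/R$, and let $\xi$ be a standard normal variable.*

*(a) Always $f_k(j)\ge0$. If $|j-k|\ge\delta\max(j,k)$, then $f_k(j)\le C_\delta\max(j,k)^{-1/2}$.*

*(b) If $k\to\infty$ and $j/k\to1$, then*

$$\pi Rf_k(j)=\ln 8R-2-\mathbb E\ln|x+\xi|+o(1).\tag{8}$$

*(c) For large $k$, uniformly in $j\ge1$,*

$$\pi Rf_k(j)=\ln_+\frac{R^2}{R+|j-k|}+O(1).\tag{9}$$

*Proof.* By (6), $f_k(j)=(2j)^{-1}\mathbb E[\bar zz'/|z-z'|]$, where $z,z'$ are independent with densities $|\phi_{j-1}|^2$ and $|\phi_{k-1}|^2$. Let $r=|z|$ and $r'=|z'|$, and let $r_<$, $r_>$ be the smaller and the larger of them. The angular average gives

$$\pi f_k(j)=\mathbb E[w\,\Theta(r_</r_>)],\qquad w=\frac{r_<^2}{2jr_>},\qquad \Theta(t)=\frac{2[\mathbf K(t)-\mathbf E(t)]}{t^2}>0,$$

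with complete elliptic integrals of modulus $t$. The function $\Theta(t)+\ln(1-t)$ is continuous on $[0,1]$ and equals $\ln8-2$ at $t=1$.

The radii are the lengths of standard Gaussian vectors in dimensions $2j$ and $2k$. Thus $r-R_j$ and $r'-R_k$ have uniformly bounded densities and uniformly Gaussian tails. For large indices they tend in law to normal variables of variance $\frac12$.

In case (a), $r_</r_>$ stays away from 1 except on an event exponentially small in $\max(j,k)$. The bounded densities control the logarithm on that event, so $\mathbb E\Theta^2\le C_\delta$. Use $w\le r/2j$ for $j>k$, and $w\le r^2/(2jr')$ for $j<k$. Both give $\mathbb Ew^2\le2/\max(j,k)$, and Cauchy–Schwarz proves (a).

In case (b), put $\eta=(1+|x|)/R\to0$. In mean square, $Rw-1=O(\eta)$ and $\Theta=O(|\ln\eta|)$. We may therefore replace $Rw$ by 1, which leaves $\ln8R-2-\mathbb E\ln|r-r'|+o(1)$. Now $R_j-R_k=x(1+o(1))$. If $x$ stays bounded, convergence in law and uniform integrability give $\mathbb E\ln|r-r'|=\mathbb E\ln|x+\xi|+o(1)$. If $|x|\to\infty$, both expectations equal $\ln|x|+o(1)$. Passing to subsequences proves (b).

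Finally, $\mathbb E\ln|x+\xi|-\ln(1+|x|)$ is bounded. Any sequence violating (c) would have a subsequence covered by (a) or (b), which is impossible. ∎

**Lemma 3.** *(a) For $m,n<k$, $D_{mn}\ge1/2R_k$. If $m\neq n$, also $U_{mn}\ge1/2R_k$.*

*(b) $R_mU_{m-1,m}\le1/\sqrt2$.*

*(c) If $m\to\infty$, $q/m\to0$ and $q\ge p$ for a fixed integer $p\ge1$, then*

$$\liminf R_mU_{m,m+q}\ge\frac2\pi\sum_{i=1}^p\frac1{2i-1}.$$

*Proof.* Part (a) is Jensen's inequality, since $\langle r_{12}^2\rangle\le8k$.

For (b), the antisymmetrized pair is proportional to $(z-z')\phi_{m-1}(z)\phi_{m-1}(z')$. With $z,z'$ independent of density $|\phi_{m-1}|^2$,

$$U_{m-1,m}=\frac{\mathbb E|z-z'|}{\mathbb E|z-z'|^2}\le(4m)^{-1/2}.$$

For (c), draw $z,z'$ from $|\phi_m|^2$ and $|\phi_{m+q}|^2$, with relative angle $\theta$. Then

$$U_{m,m+q}=\mathbb E\,\frac{1-s\cos q\theta}{|z-z'|},\qquad s=\frac{2(rr')^q}{r^{2q}+r'^{2q}}\le1.$$

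The $q$th Fourier coefficient of $|1-te^{i\theta}|^{-1}$ is $\sum_lc_lc_{l+q}t^{2l+q}$, where $c_l=4^{-l}\binom{2l}l$. It is positive and decreasing in $q$. Hence $U_{m,m+q}\ge\mathbb E[(1-\cos p\theta)/|z-z'|]$. Since $r/R_m$ and $r'/R_m$ tend to 1, Fatou's lemma gives the lower bound $\pi^{-1}\int_0^\pi\sin^2(py)\,dy/\sin y$. This equals the stated sum, which is the thin-ring value of [1]. ∎

## III. Analytical Results

We begin with the boundary of the droplet. Define

$$Y_m=\tfrac12X_{mm}+\sum_{n<m}X_{mn},\qquad e_m=\gamma m+(D\chi_N)_m-Y_m.$$

**Theorem 1.** *For every $N$, the droplet is the unique exact ground state whenever $e_m<e_n$ for all $m<N\le n$. For all sufficiently large $N$, with $R=\sqrt{2N}$,*

$$\frac{\ln R-1.15}{\pi R}<\gamma_{HF}\le\gamma_c<\frac{\ln R+0.72}{\pi R}.\tag{10}$$

*Proof.* Write $\rho_x=\sum_l\rho^{(l)}$, where $\rho^{(l)}$ changes $L$ by $l$. The angular integration in (3) removes products of different harmonics. Keeping only $l=0$ gives

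$$V\ge\tfrac12\,n\cdot Dn-\tfrac12\kappa N,\tag{11}$$

which we use later.

A sharper bound comes from normal ordering the other harmonics, as in bosonization [10]. For $l>0$,

$$\rho^{(l)\dagger}\rho^{(l)}=\rho^{(l)}\rho^{(l)\dagger}+\sum_mp_x(m+l,m)\,(n_m-n_{m+l}).$$

Inserting this in (3), and using (4) and (5), gives

$$V=\tfrac12\,n\cdot Dn-Y\cdot n+\mathcal R.$$

The remainder $\mathcal R$ is a positive combination of operators $Q^\dagger Q$ in which $Q$ lowers $L$. Hence $\mathcal R\ge0$ and $\mathcal R\Phi_0=0$. Since $D$ is positive semidefinite, expansion about $n=\chi_N$ yields

$$H-E_0\ge e\cdot(n-\chi_N).\tag{12}$$

Under the hypothesis, the right side is positive on every occupation state except $\Phi_0$. This proves the first assertion.

Next, (6) with $O=V\Pi$ and $k=j$ gives

$$2(Y_j-Y_{j-1})=D_{jj}+D_{j-1,j-1}-2D_{j-1,j}=2f_j(j)-f_{j-1}(j)-f_{j+1}(j).$$

By the symmetry $jf_k(j)=kf_j(k)$, this is $(2J_j-J_{j-1}-J_{j+1})/j$, where $J$ is the flux of $D\chi_j$. Lemma 1(a) bounds it by $C/j$. Together with $0\le Y\le\kappa$, we obtain $|Y_n-Y_m|\le C(n-m)/N$ for $m<N\le n$. Therefore

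$$\gamma_c\le\sup_jf_N(j)+C/N.$$

The function $\mathbb E\ln|x+\xi|$ is smallest at $x=0$, where it equals $-0.635\ldots$. Lemma 2 thus gives $\pi R\gamma_c\le\ln R+0.715+o(1)$.

For the lower bound, move one electron from $N-p$ to $N+p$, with $p=\lfloor3R\rfloor$. By (5) and $U\ge0$, the energy changes by at most

$$2p\gamma-\sum_{j=N-p+1}^{N+p}f_N(j)+\kappa.$$

Use (8) and Jensen's inequality $\mathbb E\ln|x+\xi|\le\frac12\ln(1+x^2)$. The change is negative if $\pi R\gamma-\ln R$ lies below

$$\ln8-2-\frac16\int_0^3\ln(1+x^2)\,dx-\frac{\pi\kappa}6+o(1)=-1.144\ldots+o(1).$$

The trial state is a determinant, so this bounds $\gamma_{HF}$. ∎

We now turn to rotational symmetry. When spin is included, we consider determinants with definite numbers of up and down electrons. A determinant is *stable* if it is a local minimum of $\langle H\rangle$ in this class. It is *circular* if each spin density is radial, and *deformed* otherwise.

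A lowest-level density is a Gaussian times a power series in $z,\bar z$, whose coefficients determine the density matrix. A radial density therefore has a diagonal density matrix. So a circular determinant simply fills a set $S$ of orbitals with one spin and a set $\bar S$ with the other.

**Theorem 2.** *There is a universal $M$ with the following properties, for $N\ge2$.*

*(a) For any $\gamma>0$, a stable polarized circular determinant is either the droplet or occupies only orbitals $m<M$. Hence for $N>M$ the polarized Hartree–Fock ground state is the droplet when $\gamma>\gamma_{HF}$, and every such ground state is deformed when $\gamma<\gamma_{HF}$.*

*(b) With spin and any Zeeman energy, every stable determinant is deformed if $\gamma<c\ln N/\sqrt N$. For $N>2M$ it suffices that $\pi R_N\gamma<\ln R_N-C$.*

The mechanism is that of Overhauser [11], familiar from calculations on Hall edges and stripes [12]. The work lies in excluding every possible ring pattern.

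*Proof.* Take a stable circular determinant. The Hartree–Fock levels for the spin of $S$ are, up to a Zeeman constant that cancels throughout,

$$\varepsilon=\gamma m+U1_S+D1_{\bar S}.$$

Let $[a,k)$ be the outermost maximal block of consecutive orbitals in $S$, and put $q=k-a$. Define $[\bar a,\bar k)$ likewise for $\bar S$. For an empty set both endpoints are zero. Let $k_*=\max(k,\bar k)$.

*Step 1: stability conditions.* Rotate an occupied orbital $m$ into an empty orbital $n$ by an angle $t$. Since $H$ conserves $L$, the energy changes by $A_{m\to n}\sin^2t$. Thus

$$A_{m\to n}:=\varepsilon_n-\varepsilon_m-U_{mn}\ge0.\tag{13}$$

For $m=k-1$ and $n=k$, the rotated state has $\langle\sum_ib_i\rangle=\sqrt k\sin t\cos t$. Translating it back to the center leaves $\langle V\rangle$ unchanged and lowers $\langle L\rangle$ by $|\langle\sum_ib_i\rangle|^2/N$. Hence

$$A_{k-1\to k}\ge\gamma k/N.\tag{14}$$

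If $a\ge1$ and $q\ge2$, rotate $a$ into $k$ by $t$, and simultaneously $k-1$ into $a-1$ by $\pm t$. The doubly excited component has the original angular momentum, and it couples to the original state through $\pm G_{ak}$. The terms of order $t^2$ give

$$A_{a\to k}+A_{k-1\to a-1}\ge2|G_{ak}|.\tag{15}$$

We also need a lower bound on $\gamma$. Apply (13) to an outermost electron, in orbital $k_*-1$, and average over $k_*\le n<256k_*$. By Lemma 3(a), its present interaction energy is at least $(N-1)/2R_{k_*}\ge N/4R_{k_*}$. By (2), the average of $\varepsilon_n-\gamma n$ is at most $NR_{256k_*}/255k_*<N/7R_{k_*}$. Therefore

$$\gamma\ge cN\,k_*^{-3/2}.\tag{16}$$

Label the spins so that $a\ge\bar a$. Steps 2 and 3 show that

$$a\ge1,\qquad k\ge\bar k/2\tag{17}$$

cannot both hold when $k$ is large. In these steps $R=R_k$ and $p=\lceil R\rceil$.

*Step 2: under (17) the block is narrow, $q\le CR$.* We may assume $q\ge p$. The sets of holes $\Lambda=[0,k)\setminus S$ and $\bar\Lambda=[0,\bar k)\setminus\bar S$ both lie in $[0,a)$. By (5),

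$$\varepsilon=\big[\gamma m-(D+\lambda X)(1_\Lambda+1_{\bar\Lambda})\big]+D\chi_k+D\chi_{\bar k}+O(1).$$

The bracket is concave on $m\ge a-1$, by Lemma 1(b). By (13), $\varepsilon_{k-1}$ is at most $\varepsilon_{a-1}$ and at most $\varepsilon_{k-1+p}$. Comparing the two chords through these three points gives

$$\langle f_k+f_{\bar k}\rangle_{\rm out}-\langle f_k+f_{\bar k}\rangle_{\rm in}\le C/R.\tag{18}$$

Here "in" averages over $a\le j<k$, and "out" over $k\le j<k+p$.

For $k/2\le l\le2k$ and $d=|l-k|$, averaging (9) gives

$$\pi R_l\langle f_l\rangle_{\rm out}\ge\ln_+\frac{R^2}{R+d}-C,\qquad \pi R_l\langle f_l\rangle_{\rm in}\le\ln_+\frac{R^2}{q+d}+C.$$

Thus $f_k$ contributes at least $(\ln(q/R)-C)/\pi R$ to the left side of (18). If $\bar k\ge k/2$, then $f_{\bar k}$ contributes at least $-C/R$.

The same is true if $\bar k<k/2$, because then $\langle f_{\bar k}\rangle_{\rm in}\le C/R$. This follows from Lemma 2(a) when $a\ge3k/4$. Otherwise $q>k/4$, and (2) bounds the average by $R/q$. In all cases (18) gives $\ln(q/R)\le C$.

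*Step 3: a narrow block is unstable.* Separate the field of the block by writing $\varepsilon=\eta+U(\chi_k-\chi_a)$, and put

$$\Gamma=(\eta_k-\eta_{k-1})-(\eta_a-\eta_{a-1}).$$

The exchange part of $\eta$ is concave on $m\ge a-1$ by Lemma 1(b), and the direct part is controlled by Lemma 1(a). Hence $\Gamma\le Cq/k$.

Suppose $q=1$. Then $A_{k-1\to k}+A_{k-1\to k-2}=\Gamma\le C/k$. By (13), (14) and (16), with $k_*\le2k$, the same sum is at least $c/\sqrt k$. This is impossible for large $k$.

Suppose $q\ge2$. Equation (7) gives the exact identity

$$A_{a\to k}+A_{k-1\to a-1}=\Gamma+U_{k-1,k}+U_{a-1,a}-U_{a,k}-U_{a-1,k-1}+\Big(\sqrt{\tfrac ak}+\sqrt{\tfrac ka}\Big)G_{ak}.$$

By Step 2, the coefficient of $G_{ak}$ is $2+O(1/k)$. Consider a sequence of such states with $k\to\infty$. Then (15) and Lemma 3(b) require

$$R\,(U_{a,k}+U_{a-1,k-1})\le\sqrt2+Cq/R+o(1).\tag{19}$$

If $q$ is bounded along a subsequence, the right side tends to $\sqrt2$. By Lemma 3(c), the left side is asymptotically at least $16/3\pi>\sqrt2$. If instead $q\to\infty$, the right side stays bounded by Step 2, while the left side diverges. Both cases contradict (19), so (17) fails for all large $k$.

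In the polarized case $\bar k=0$, and we conclude that $a=0$. This proves (a).

*Step 4: spin.* Let $k_*\ge M$, with $M$ large. Since (17) fails, either $a=\bar a=0$, or $\bar a\le a<k<\bar k/2$. In both cases one spin fills all orbitals from $\lceil k_*/2\rceil$ to $k_*-1$. Call this spin $S$, and write $k=k_*$, $R=R_k$ and $p=\lceil R\rceil$.

By Lemma 1(b) and (5), the potential of all the other electrons is, up to a bounded error, nonincreasing for $m\ge k-1$. The condition $\varepsilon_{k-1+p}\ge\varepsilon_{k-1}$ and Lemma 2 now give

$$\gamma\ge\langle f_k-f_{\lceil k/2\rceil}\rangle_{\rm out}-\frac CR\ge\frac{\ln R_k-C}{\pi R_k}.\tag{20}$$

If $k\le N$, the right side only decreases when $k$ is replaced by $N$. If $k>N$, some orbital $n\le N$ is missing from $S$. Then (13) and (2) give $\gamma(k-1-N)\le2R_k$, and (20) implies $N/k\ge1-C/\ln R_k$.

In either case $N$ is large and $\pi R_N\gamma\ge\ln R_N-C$. If instead $k_*<M$, then $N\le2M$, and (16) gives $\gamma\ge c$. This proves (b). ∎

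It remains to describe how the polarized dot develops beyond the boundary. Let $R=\sqrt{2N}$ and define

$$W=32e^{-2}\,N\,e^{-\pi R\gamma}.$$

By (10), $W$ is of order $R$ at the transition.

**Theorem 3.** *Let $N\to\infty$ with $W/R\to\infty$ and $W/N\to0$. Every exact ground state, and every Hartree–Fock ground state, has energy and angular momentum*

$$E-E_0=-(1+o(1))\frac{W^2}{8\pi R},\qquad \langle L\rangle-L_0=(1+o(1))\frac{W^2}4.\tag{21}$$

*Its occupation numbers $\nu'$ approach the profile*

$$\nu_m=\frac1\pi\arccos\frac{m+\frac12-N}W,$$

*continued by 1 inside and by 0 outside. Precisely, the Coulomb energy $(\nu'-\nu)\cdot D(\nu'-\nu)$ is negligible compared with $(\nu-\chi_N)\cdot D(\nu-\chi_N)$.*

The profile is that of a compressible strip, as in the electrostatic theory of [13]. Here it is derived from the many-body Hamiltonian.

*Proof.* For sequences $0\le\mu\le1$ with sum $N$, define

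$$\mathcal E[\mu]=\gamma\sum_mm\mu_m+\tfrac12\,\mu\cdot D\mu.$$

By (11) and convexity, a state with occupations $\nu'$ has energy at least $\mathcal E[\nu']-\kappa N/2$.

Conversely, $\mu\cdot U\mu$ is concave under transfer of weight between two orbitals, because $U_{mm}=0$ and $U_{mn}\ge0$. A finitely supported $\mu$ can therefore be rounded to a determinant without raising $\gamma\sum m\mu_m+\frac12\mu\cdot U\mu$. This is Lieb's argument [14]. By (5), the determinant has energy at most

$$\mathcal E[\mu]-\tfrac12\kappa N+\tfrac12\sum_{m,n}X_{mn}\mu_m(1-\mu_n).\tag{22}$$

For $\mu=\chi_N$ this expression equals $E_0$.

Let $P$ project onto the orbitals $m<N$. In trace norm,

$$\sum_{m<N\le n}p_x(m,n)\le\|[P,T_x]\|_1\le\big\|[P,(xb^\dagger-\bar xb)/\sqrt2]\big\|_1=R|x|.$$

By (4), the last sum in (22) is at most $R$ for $\mu=\chi_N$. By (5), it is then $O(W)$ for $\mu=\nu$. Both are $o(W^2/R)$, so it suffices to minimize $\mathcal E$ to this accuracy.

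Let $\theta$ be a uniform angle, and let $k_\theta$ be the integer nearest to $N+W\cos\theta$. Then $\nu=\mathbb E\chi_{k_\theta}$, and $\nu$ has sum $N$. The potential $h=\gamma m+D\nu$ has slope $\gamma-\mathbb Ef_{k_\theta}(j)$. Since $\pi R\gamma=\ln(16R^2/W)-2$, Eq. (8) gives, for $j=N+sW$,

$$\pi R\,[\gamma-f_{k_\theta}(j)]\to\ln(2|s-\cos\theta|).$$

For bounded $s$, Eq. (9) dominates the left side by $C(1+|\ln|s-\cos\theta||)$. We may therefore average over $\theta$. Uniformly for bounded $s$,

$$\pi R\,(h_j-h_{j-1})\to\begin{cases}0,&|s|\le1,\\ \operatorname{arccosh}|s|,&|s|>1.\end{cases}$$

By (9), the slope is also positive for all $|s|$ larger than some constant.

Thus $h-h_N=o(W/R)$ on the orbitals where $0<\nu<1$. It is nonnegative where $\nu=0$ and nonpositive where $\nu=1$, apart from errors $o(W/R)$ on $O(W)$ orbitals. It follows that $h\cdot(\mu-\nu)\ge-o(W^2/R)$, uniformly in $\mu$. Hence

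$$\mathcal E[\mu]\ge\mathcal E[\nu]+\tfrac12(\mu-\nu)\cdot D(\mu-\nu)-o(W^2/R).\tag{23}$$

To evaluate $\mathcal E[\nu]$, put $h^0=\gamma m+D\chi_N$. By (8) and (9), for bounded $s$,

$$h^0_{N+sW}-h^0_N=\frac W{\pi R}\,\big(s\ln2|s|-s+o(1)\big).$$

Using $\mathbb E[\cos^2\theta\,\ln|2\cos\theta|]=\frac14$, we find

$$h^0\cdot(\nu-\chi_N)=\frac{W^2}{\pi R}\Big(\mathbb E\Big[\frac{\cos^2\theta}2\Big(\ln|2\cos\theta|-\frac32\Big)\Big]+o(1)\Big)=-(1+o(1))\frac{W^2}{4\pi R}.$$

On the other hand, $h\cdot(\nu-\chi_N)=o(W^2/R)$. The identity

$$\mathcal E[\nu]-\mathcal E[\chi_N]=\tfrac12(h+h^0)\cdot(\nu-\chi_N),$$

together with (22) and (23), proves the energy formula in both theories.

These bounds also give $(\nu'-\nu)\cdot D(\nu'-\nu)=o(W^2/R)$, while

$$(\nu-\chi_N)\cdot D(\nu-\chi_N)=(h-h^0)\cdot(\nu-\chi_N)=(1+o(1))\frac{W^2}{4\pi R}.$$

This proves the statement on the profile.

Finally, use the ground state as a trial state at spacing $\gamma+t/\pi R$, where $W$ becomes $We^{-t}$. The energy formula gives

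$$t\,(\langle L\rangle-L_0)\ge\tfrac18W^2(1-e^{-2t})-o(W^2).$$

Taking $t$ small and of either sign completes (21). ∎

As an illustration, set $\gamma=\alpha\ln N/(2\pi\sqrt{2N})$. For $\alpha>1$ and large $N$, the exact ground state is the droplet. For $0<\alpha<1$, the reconstructed rim spans of order $N^{1-\alpha/2}$ orbitals, and

$$L-L_0=(1+o(1))\,256\,e^{-4}\,N^{2-\alpha}.$$

The exponent varies continuously with the field. Thus the Hartree–Fock symmetry is lost at one sharp point, while the reconstructed region spreads inward gradually.

In summary, within the lowest Fock–Darwin level a large polarized dot has a single Hartree–Fock transition from a circular to a deformed state. Hartree–Fock theory gives the exact boundary of the droplet to relative accuracy $O(1/\ln N)$, and the exact growth of the rim to leading order.

Three limitations should be noted. We have not computed $M$, so the circular states reported in [4] for ten electrons are not contradicted. Theorem 2 proves a noncircular density but does not identify a lattice. Theorems 1 and 3 assume polarization and neglect higher levels, and both effects can close the droplet window in a real large dot [3]. Theorem 2(b) removes the polarization assumption for the symmetry breaking, but it keeps the restriction to the lowest level.

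Two questions are left open. What is the largest $N$ with an exceptional circular phase? Does $\pi R\gamma_c-\ln R$ converge, and does its limit differ from the Hartree–Fock one?
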